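\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\UU}{\mathcal U}
\newcommand{\mm}{\mathsf m}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}[1]{{|\!|\!|#1|\!|\!|}}
\newcommand{\lara}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Hyperbolic systems with H\"older coefficients]{On hyperbolic systems with multiplicities and space-dependent H\"older coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

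\begin{document}

\begin{abstract}
Bronshtein's theorem and its extensions solve the Cauchy problem for hyperbolic operators with multiplicities when the coefficients are Gevrey in space. We prove that Gevrey regularity is needed only in a group of variables whose conormal directions are non-characteristic. If the speeds do not vanish, time alone is such a group. For systems of any order, with multiplicity at most $r$ and coefficients of class $C^\kappa$ in the other variables, we obtain well-posedness up to the Gevrey index $\min\{1+\kappa/r,\,r/(r-1)\}$, with no Levi conditions. This index is optimal for every $r\ge2$. Below it, Sobolev data give a unique ultradistributional solution, and very weak solutions of the wave equation converge to it independently of the mollifier. Examples show that neither the non-characteristic condition nor the H\"older condition can be dropped.
\end{abstract}

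\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{CP}
\begin{split}
Pu:=\sum_{|\alpha|\le m_1,\ |\nu|\le m_2}D^\alpha\big(A_{\alpha\nu}(t,x)D^\nu u\big)&=\sum_{|\alpha|\le m_1}D^\alpha F_\alpha,\qquad t<T,\ x\in\R^n,\\
u&=0,\qquad t<0,
\end{split}
\end{equation}
where $D=-i\partial_{t,x}$, the $A_{\alpha\nu}$ are $N\times N$ matrices, and the characteristic roots are real and of multiplicity at most $r$. The choice $m_1=0$ gives the usual non-divergence form. Non-zero initial data are discussed in Remark \ref{rem_data}.

With multiplicities and arbitrary lower order terms, the natural setting is that of Gevrey classes. Bronshtein \cite{B80} proved well-posedness for Gevrey indices $s<r/(r-1)$. Ohya and Tarama \cite{OT} allowed coefficients of class $C^\kappa$ in time, with $s<\min\{1+\kappa/r,r/(r-1)\}$. Systems with H\"older dependence on time were treated by Kajitani and Yuzawa \cite{KY} and by Colombini, Nishitani and Rauch \cite{CNR}. All these theorems need coefficients which are Gevrey in every space variable.

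In \cite{G}, Garetto raised the question of what well-posedness survives when this assumption is removed. She studied the wave equation
\begin{equation}\label{wave}
\partial_t^2u-\sum_{i=1}^na_i(x)\partial_{x_i}^2u=f,\qquad u(0)=g_0,\quad\partial_tu(0)=g_1,\qquad a_i\ge0,
\end{equation}
which for smooth coefficients is covered by Oleinik's theorem \cite{O}. For irregular coefficients she constructed very weak solutions in the sense of \cite{GR}, that is, moderate nets of solutions of mollified problems. Lower order terms and a convergence result for a Heaviside model appear in \cite{DGL}. In general the construction does not say whether the nets have a limit.

The work closest to ours is that of Beals \cite{Be1,Be2}, which follows Chazarain \cite{Ch}. As explained in \cite{Be2}, Beals dispenses with Gevrey coefficients for operators which are elliptic in the space variables and independent of time. The second assumption lets him apply the theory of the abstract Cauchy problem. Three questions are left.
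\begin{itemize}
\item Is there a version of Bronshtein's theorem for $(t,x)$-dependent coefficients which are only H\"older continuous in $x$?
\item What is the optimal relation between the H\"older exponent, the multiplicity and the Gevrey index?
\item When do very weak solutions converge to a solution of the original equation?
\end{itemize}

Choose some of the variables $X=(t,x)$ and call them $X'$. Let $\zeta'$ be the corresponding dual variables. Our {\bf main result} (Theorems \ref{thm_main} and \ref{thm_ultra}) is the following.

\medskip
\emph{Assume that the principal symbol is elliptic on $\{\zeta'=0\}$. Let the coefficients be Gevrey of order $s$ in $X'$. In the other variables, let the principal coefficients be of class $C^\kappa$ and the lower order ones bounded, where $0<\kappa\le r/(r-1)$ and $r\ge2$. Then \eqref{CP} is well-posed, with finite propagation speed, in functions which are Gevrey of order $s$ in $X'$, provided that
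\[
1<s\le s_*:=1+\frac{\kappa}{r}.
\]
For $s=s_*$ this holds locally in time. For $s<s_*$ it holds for every $T$, and also in the corresponding ultradistributions.}
\medskip

If $X'=x$, the ellipticity assumption is automatic and we recover the classical ranges of \cite{B80,OT,KY}. If $X'=t$, it says that no characteristic speed vanishes, which is Beals' condition. In this case no smoothness beyond $C^\kappa$ is needed in any space variable. An example is
\[
\partial_t^4-(a+b)\,\partial_t^2\Delta+ab\,\Delta^2+\text{lower order terms},\qquad a(t,x),\ b(t,x)\ge c>0,
\]
where $a$ and $b$ may coincide on an arbitrary set. Other choices of $X'$ allow vanishing speeds, as in stratified media. Conditions on $\{\zeta'=0\}$ play a similar part in unique continuation with partially analytic coefficients \cite{T,RZ}. To our knowledge, the theorem is new for time-dependent coefficients which are irregular in space, and the optimal index is new also for time-independent ones.

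The result is sharp in three respects. For every $r\ge2$ the conclusion fails when $s>s_*$, already for coefficients depending on one space variable (Theorem \ref{thm_index}). If the speeds may vanish, it fails for every $s>1$, even for \eqref{wave} with coefficients in $\bigcap_{\kappa<2}C^\kappa$. It also fails for every $s>1$ if H\"older continuity is replaced by continuity (Theorem \ref{thm_wave}).

The proof uses no pseudo-differential calculus. We freeze the coefficients at every point, estimate the resulting identity with exponential weights centred at that point, and average over the centre. Some ingredients are classical. These are the norms with a shrinking Gevrey radius \cite{LO}, the reduction by the cofactor matrix (see the discussion in \cite{CNR}), and the use of a dissipative regularisation \cite{KY,CNR}. We apply the cofactor matrix only after freezing, so it requires no further derivatives of the coefficients. The counterexamples use in space the resonance mechanism which \cite{CDS,CJS} used in time.

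Section \ref{sec_prelim} contains the hypotheses and the symbol estimates. Section \ref{sec_model} explains the method in a model case. Sections \ref{sec_G} and \ref{sec_U} prove Gevrey and ultradistributional well-posedness. Section \ref{sec_appl} treats very weak solutions and the examples.

\section{Preliminaries}\label{sec_prelim}

\subsection{Hypotheses and spaces}
Write $X=(x_0,\dots,x_n)$ with $x_0=t$, and $\zeta=(\tau,\xi)$. Fix a non-empty set $J\subset\{0,\dots,n\}$ and put $X'=(x_j)_{j\in J}$, $\zeta'=(\zeta_j)_{j\in J}$. \emph{The multi-indices $\beta,\delta$ are always supported in $J$.}

Let $m=m_1+m_2\ge1$. The coefficient with $D^\alpha=D_t^{m_1}$ and $D^\nu=D_t^{m_2}$ is assumed to be the identity. Set
\[
Q(X,\zeta)=\sum_{|\alpha|+|\nu|=m}A_{\alpha\nu}(X)\zeta^{\alpha+\nu},\qquad p=\det Q,\qquad d=mN.
\]
Let $1\le r\le d$. We take $0<\kappa\le r/(r-1)$ if $r\ge2$, and $0<\kappa\le1$ if $r=1$. No optimality is claimed for $r=1$. Thus $\kappa\le2$ and $r-1\le r/\kappa$. For integer $\kappa$, the class $C^\kappa$ means $C^{\kappa-1,1}$. Let $1<s\le s_*=1+\kappa/r$. We assume the following, uniformly in $X\in\R^{1+n}$, with constants $c_1,C_1>0$.
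\begin{itemize}
\item[(H1)] For $\xi\in\R^n$ the roots $\lambda_1\le\dots\le\lambda_d$ of $p(X,\cdot,\xi)$ are real, and $\lambda_{j+r}-\lambda_j\ge c_1|\xi|$ for $1\le j\le d-r$.
\item[(H2)] $|p(X,\zeta)|\ge c_1|\zeta|^d$ for all real $\zeta$ with $\zeta'=0$.
\item[(H3)] $\|\partial^\beta A_{\alpha\nu}\|\le C_1^{|\beta|+1}|\beta|!^s$. The norm is that of $C^\kappa(\R^{1+n})$ if $|\alpha|+|\nu|=m$, and that of $L^\infty(\R^{1+n})$ otherwise.
\end{itemize}
Until Section \ref{sec_appl}, the constants $c,C$ depend only on $n,m,N,r,\kappa,s,c_1,C_1$.

Let $\Omega=(-\infty,T)\times\R^n$. We denote by $\G^{s,R}_+$ the space of functions on $\Omega$ which vanish for $t<0$ and satisfy
\[
\|F\|_{s,R}=\sup_\beta R^{-|\beta|}|\beta|!^{-s}\|\partial^\beta F\|_{L^2(\Omega)}<\infty,
\]
and we put $\G^s_+=\bigcup_R\G_+^{s,R}$.

\subsection{Inequalities of Bronshtein and Glaeser type}
We use Bronshtein's theorem on roots \cite{B79} in the uniform form of \cite[Theorem 2.2]{PR}. \emph{If a monic polynomial of degree $d$ has real roots and coefficients in $C^{d-1,1}$ of a ball, then its ordered roots are Lipschitz on any smaller concentric ball. The Lipschitz constant is bounded in terms of $d$, the balls and the norms of the coefficients.}

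Fix $v_0\ge1$ such that $|p|\ge c|\zeta|^d$ for all complex $\zeta$ with $|\tau|\ge v_0|\xi|$. Put
\[
g=g(\zeta)=-\Im\tau,\qquad\rho=|\zeta|/g,\qquad\Gamma=\{\zeta\in\C^{1+n}:|\Im\xi|<c_0\,g(\zeta)\}.
\]
The next lemma is known in substance; compare \cite{B80,W}.

\begin{lemma}\label{lem_B}
If $c_0\le1/(4v_0)$ is small enough, then on $\R^{1+n}\times\Gamma$
\[
|\zeta|^d\le C\rho^r|p|,\qquad|\partial_X^\beta p|\le C\rho^{|\beta|}|p|\quad(|\beta|\le r),
\]
and, if $\kappa>1$, also $|\nabla_Xp|\le C\rho^{r/\kappa}|p|$.
\end{lemma}

\begin{proof}
First let $\xi$ be real and, by homogeneity, $|\zeta|=1$. We may assume $|\xi|\ge c$. Each factor $|\tau-\lambda_j|$ is at least $g$. By (H1), all but at most $r$ of them are at least $c$. This gives the first bound.

The roots are uniformly Lipschitz in $(X',\xi)$. A real displacement of these variables of size at most $g$ therefore multiplies $|p|$ by at most $C$. For such displacements, the Taylor polynomial of degree $d-1$ approximates $p$ within $Cg^d\le C|p|$. Equivalence of norms on polynomials gives
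\begin{equation}\label{joint}
|\partial_\xi^\alpha\partial_X^\beta p|\le Cg^{-|\alpha|-|\beta|}|p|
\end{equation}
for $|\alpha|+|\beta|<d$. For $d\le|\alpha|+|\beta|\le2d$ this follows from $|p|\ge g^d$.

Let $\kappa>1$, so that $r\ge2$, and put $e=c_1|\xi|/8$. If fewer than $r$ roots lie within $e$ of $\Re\tau$, then $|p|\ge cg^{r-1}\ge cg^{r/\kappa}$ and the last bound follows. Otherwise exactly $r$ roots do, and the others are at distance at least $7e$. Let $\varrho^2=\sum|\tau-\lambda_j|^2$, summed over this cluster. The residue formula on the circle with centre $\Re\tau$ and radius $4e$ shows that $\varrho^2$ is bounded in $C^\kappa$ on a ball of fixed radius about $X$. Hence
\[
\varrho(X+w)^2\le\varrho(X+w)^2+\varrho(X-w)^2\le2\varrho(X)^2+C|w|^\kappa.
\]
Write $\varrho=\varrho(X)$. For $|w|\le c\varrho^{r/\kappa}$ we get $|p(X+w,\zeta)|\le C\varrho^r$, and Taylor's formula gives $|\nabla_Xp|\le C\varrho^{r-r/\kappa}$. On the other hand $|p|\ge cg^{r-1}\varrho$. Since $\varrho\ge g$ and $r-1\le r/\kappa$, the last bound follows.

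For complex $\xi$, expand about $\Re\xi$. By \eqref{joint}, for small $c_0$ the values $|p(X,\zeta)|$ and $|p(X,\tau,\Re\xi)|$ are comparable and the first two bounds persist. The change in $\nabla_Xp$ is at most $Cg|\zeta|^{d-1}\le C\rho^{r-1}|p|$, so the last one persists as well.
\end{proof}

We measure the loss in inverting $p$ by
\[
\ell=\ell(X,\zeta)=1+\min\{\rho,\ |\zeta|^d/|p|\}.
\]

\begin{lemma}\label{lem_inv}
Let $(M,a)$ be $(|\zeta|^d/p,\,r)$, or $(g|\zeta|^{d-1}/p,\,r-1)$, or, if $\kappa>1$, $(\nabla_Xp/p,\,r/\kappa)$. Then on $\R^{1+n}\times\Gamma$
\[
|\partial_X^\beta M|\le C^{l+1}\,l!\,\ell^a(\ell+l^{s-1})^l,\qquad l=|\beta|.
\]
\end{lemma}

\begin{proof}
Lemma \ref{lem_B} remains true with $\ell$ in place of $\rho$. Indeed, when $|\zeta|^d/|p|\le\rho$ we can bound the derivatives of $p$ by $C|\zeta|^d\le C\ell|p|$. Since $\ell\le2\rho$, the case $l=0$ follows.

Let $\mu=\ell+l^{s-1}$ and $1\le j=|\delta|\le l$. Using (H3) we obtain
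\[
|\partial_X^\delta p|\le C^jj!^s\ell^{\min(j,r)}|p|\le C^jj!\,\mu^j|p|.
\]
If $\kappa>1$, then $r\le r/\kappa+1$ gives in the same way
\[
|\partial_X^\delta\nabla_Xp|\le C^jj!^s\ell^r|p|\le C^jj!\,\mu^j\ell^{r/\kappa}|p|.
\]
Consider the Taylor polynomials of degree $l$ in $X'$ on the complex polydisc of radius $c/\mu$. That of $p$ has modulus at least $|p|/2$, and that of $\nabla_Xp$ has modulus at most $C\ell^{r/\kappa}|p|$. Cauchy's inequalities conclude the proof.
\end{proof}

\subsection{An elliptic regularisation}
Mollifying the coefficients may destroy hyperbolicity, so we regularise the time derivative instead.

A complex null vector of a Lorentz form cannot have timelike imaginary part. Hence $\tau^2\ne b\,\xi\cdot\xi+\mu^2$ on $\Gamma$ whenever $0\le b\le5v_0^2$ and $\mu\in\R$. Using the principal square root, we can therefore define holomorphic functions on $\Gamma$ by
\[
\phi(\zeta)=\int_4^5(\theta v_0^2\,\xi\cdot\xi-\tau^2)^{1/2}d\theta,\qquad\tau_\eta=(1+\eta)\tau-i\eta\phi,\qquad\zeta_\eta=(\tau_\eta,\xi),\qquad\eta\ge0.
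\]
Note that $\Re\phi>0$ and $|\partial_\eta\tau_\eta|\le C|\zeta|$.

\begin{lemma}\label{lem_reg}
For $\zeta\in\Gamma$ we have $\zeta_\eta\in\Gamma$ and
\begin{gather*}
g(\zeta_\eta)\ge(1+\eta)g(\zeta),\qquad|\nabla_\zeta\tau_\eta|\le C(1+\eta),\qquad|\tau_\eta|\ge\max\{(1+\eta)|\tau|,\ \eta|\xi|\},\\
\ell(X,\zeta_\eta)\le C\big(1+\min\{|\zeta'|/g(\zeta),\ 1/\eta\}\big).
\end{gather*}
\end{lemma}

\begin{proof}
We have $g(\zeta_\eta)=(1+\eta)g(\zeta)+\eta\Re\phi$, which gives the first two claims. The gradient bound follows from
\[
\int_4^5|\theta a-b|^{-1/2}d\theta\le C(|a|+|b|)^{-1/2},\qquad a,b\in\C,
\]
and from $|\xi\cdot\xi|+|\tau|^2\ge c|\zeta|^2$ on $\Gamma$.

The quotient $(\theta v_0^2\xi\cdot\xi-\tau^2)^{1/2}/(i\tau)$ equals $1$ at $\xi=0$. It never takes a value $i\mu$ with $\mu$ real, since then $(1+\mu^2)\tau^2=\theta v_0^2\xi\cdot\xi$. As $\Gamma$ is connected, its real part is positive. Thus $\Re(\tau_\eta/\tau)\ge1+\eta$. If $|\tau|\le v_0|\xi|$, then $|\Im\xi|\le|\xi|/4$, the radicand has real part at least $|\xi|^2$, and so $\Re\phi\ge|\xi|$. These two facts give the lower bound for $|\tau_\eta|$.

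If $|\tau_\eta|\ge v_0|\xi|$, then $\ell(X,\zeta_\eta)\le C$. Otherwise $|\tau|\le v_0|\xi|$, and
\[
\ell(X,\zeta_\eta)\le1+\frac{C|\xi|}{g(\zeta)+\eta|\xi|}.
\]
This proves the last bound unless $\eta|\xi|+g(\zeta)+|\zeta'|\le c|\xi|$, with $c$ as small as we wish. In that case $\zeta_\eta$ is within $Cc|\xi|$ of a real covector whose $J$-components vanish. Then (H2) gives $\ell(X,\zeta_\eta)\le C$.
\end{proof}

Let $M$ be holomorphic in $\Gamma$ and polynomially bounded where $g\ge1$. By the Paley--Wiener--Schwartz theorem, $M$ is the Fourier--Laplace transform of a distribution supported in $\{c_0|x|\le t\}$. Convolution defines an operator $M(D)$ on the distributions in $\Omega$ which vanish for $t<0$. These operators form a commutative algebra, and $[M(D),x_j]=-i(\partial_{\zeta_j}M)(D)$. We put $D_\eta=(\tau_\eta(D),D_x)$ and let $P_\eta$ be $P$ with $D$ replaced by $D_\eta$. Thus $P_0=P$.

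\subsection{Weighted norms}
Let $c_2=c_0/(8n)$ and $\gamma\ge4$. Let $\psi(x)$ be a bounded real function with Lipschitz constant at most $c_2\gamma/2$. For functions $V(X)$ and $W(X,Y)$ which vanish for $t<0$, where $Y=(y_0,y)\in\R^{1+n}$, put
\begin{align*}
\|V\|_\gamma&=\|e^{-\gamma t+\psi}V\|_{L^2(\Omega)},\\
[W]_\gamma^2&=\gamma^{n+1}\int_{\R^{1+n}}e^{-\gamma y_0+2\psi(y)}\int_{t<\min(y_0,T)}e^{-\gamma t-2c_2\gamma|x-y|_1}|W(X,Y)|^2\,dX\,dY.
\end{align*}
Here $|\cdot|_1$ is the $\ell^1$ norm. Integrating first in $Y$ gives
\begin{equation}\label{average}
\|V\|_\gamma\le C[V]_\gamma,\qquad\big[(1+\gamma|X-Y|)^4V\big]_\gamma\le C\|V\|_\gamma.
\end{equation}

\begin{lemma}\label{lem_mult}
Let $\sigma\ge\gamma$ and let $q\ge0$ be an integer. Let $M(Y,\zeta)$ be a measurable family of multipliers as above, such that $|M|\le(1+|\zeta'|/\sigma)^q$ on the tube
\[
\Gamma_\gamma=\{g(\zeta)>\gamma/4,\ |\Im\xi|<c_0\gamma/4\}\subset\Gamma.
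\]
Then, with $M(Y,D)$ acting in $X$,
\[
[M(Y,D)W]_\gamma\le C^{q+1}\max_{|\delta|\le q}\sigma^{-|\delta|}[\partial_X^\delta W]_\gamma.
\]
\end{lemma}

\begin{proof}
Let $q=0$. In this step we use holomorphy only in $\Gamma_\gamma$. Fix $Y$ and $\tau$. By Plancherel's theorem, $M(Y,\tau,\pm D_x)$ is a contraction for the measure $e^{2\theta\cdot(x-y)}dx$, for each $\theta\in\{\pm c_2\gamma\}^n$. Summing over $\theta$ shows that it is bounded for $e^{2c_2\gamma|x-y|_1}dx$. By transposition it is bounded for $e^{-2c_2\gamma|x-y|_1}dx$. Now apply Plancherel's theorem on $\Im\tau=-\gamma/2$. The operator is causal, being bounded and holomorphic in a lower half-plane. We may therefore restrict both sides to $t<\min(y_0,T)$ and integrate in $Y$.

For general $q$, set $\omega_0=(1+\sum_{j\in J\setminus\{0\}}\xi_j^2/\sigma^2)^{1/2}$. Let $\omega=\omega_0+i\tau/\sigma$ if $0\in J$, and $\omega=\omega_0$ otherwise. On $\Gamma_\gamma$ both $\Re\omega_0$ and $|\omega_0|$ are comparable to $1+\sum_{j\in J\setminus\{0\}}|\xi_j|/\sigma$, and $\Re(i\tau)>0$. Hence $|\omega|$ is comparable to $1+|\zeta'|/\sigma$. Writing $\omega_0=\omega_0^2/\omega_0$ expresses $\omega$ as a combination of $1$ and the $\zeta_j/\sigma$, $j\in J$, with bounded holomorphic coefficients. Therefore
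\[
M=(M\omega^{-q})\,\omega^q=\sum_{|\delta|\le q}M_\delta\cdot(\zeta/\sigma)^\delta,\qquad\sum_\delta\sup_{\Gamma_\gamma}|M_\delta|\le C^{q+1},
\]
and the first step applies to each $M_\delta$.
\end{proof}

\section{The case of time-independent coefficients}\label{sec_model}

This section is motivation only and is not used in the proofs. Let $P=p(x,D)$ be scalar, $J=\{0\}$ and $\kappa\le1$. Take the Fourier--Laplace transform in time, with $\Im\tau=-\gamma$. For every $y\in\R^n$ a solution of $Pu=f$ satisfies
\[
u=p(y,\tau,D_x)^{-1}\Big(f+\big(p(y,\tau,D_x)-p(x,\tau,D_x)\big)u\Big).
\]
The frozen inverse gains $m$ derivatives at the cost of a factor $(|\tau|/\gamma)^r$. Thanks to (H2), this cost does not involve $\xi$. The same bound holds with the weight $e^{-c_2\gamma|x-y|_1}$, so only distances $|x-y|\lesssim1/\gamma$ matter. There the coefficients vary by $\gamma^{-\kappa}$. After averaging in $y$, the error has relative size $(|\tau|/\gamma)^r\gamma^{-\kappa}$. This is small when $\gamma\gg|\tau|^{1/s_*}$.

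For time-dependent coefficients we cannot work with one frequency at a time. We use instead derivatives of order $k$. In a Gevrey class these correspond to frequencies of size $k^s$, and we estimate them with $\gamma$ proportional to $k$.

\section{Gevrey well-posedness in the general case}\label{sec_G}

We work with the equation
\begin{equation}\label{Peta}
P_\eta u=\sum_{|\alpha|\le m_1}D_\eta^\alpha F_\alpha,\qquad\eta\ge0.
\end{equation}
Write $U_\nu=D_\eta^\nu u$, $U=(U_\nu)_{|\nu|\le m_2}$ and $F=(F_\alpha)$, and assume that $U,F\in\G^s_+$.

\subsection{Reduction to constant coefficients}
Put $z=X-Y$ and $\eth=\partial_X+\partial_Y$, so that $\eth z=0$. We call $B(X,Y)$ an \emph{amplitude of order} $\mu\in[0,2]$ if
\begin{equation}\label{amp}
|\partial_X^\delta\eth^\beta B|\le C^{i+j+1}(i!\,j!)^s\,|z|^{(\mu-i)_+}(1+|z|)^2,\qquad i=|\delta|,\quad j=|\beta|.
\end{equation}
Let $\mathcal P_k$ be the set of the functions $\zeta_\eta^\alpha$ and $\zeta_\eta^\alpha\,\partial_{\zeta_j}\tau_\eta$ with $|\alpha|\le k$.

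\begin{proposition}\label{prop_id}
For every $Y$, each component of $U$ is a sum of at most $C$ terms $M(Y,D)\big(B(\cdot,Y)V\big)$. Here $B$ is an amplitude of order $\mu$, and each term is of one of the following types, with $p$ and its derivatives evaluated at $(Y,\zeta_\eta)$:
\[
\begin{array}{c|l|c|l}
\text{type}&M&\mu&V\text{ is a component of}\\\hline
1&\zeta_\eta^\alpha/p,\quad|\alpha|\le d&\kappa&U\\
2&\partial_{y_j}p/p\quad(\text{only if }\kappa>1)&1&U\\
3&q/p,\quad q\in\mathcal P_{d-1}&0&U\text{ or }F\\
4&\zeta_\eta^\alpha/p,\quad|\alpha|\le d&0&F,\text{ or }U_\nu\text{ with }|\nu|<m_2.
\end{array}
\]
\end{proposition}

\begin{proof}
We give the proof for $\kappa>1$. For $\kappa\le1$, omit every term containing a factor $z_j$. For the principal coefficients write
\[
A_{\alpha\nu}(X)=A_{\alpha\nu}(Y)+\sum_{j=0}^nz_j\,\partial_jA_{\alpha\nu}(Y)+R_{\alpha\nu}(X,Y).
\]
Then $\eth^\beta R_{\alpha\nu}$ is the Taylor remainder of $\partial^\beta A_{\alpha\nu}$. By (H3), $R_{\alpha\nu}$ and $z_iR_{\alpha\nu}$ have order $\kappa$, and $R_{\alpha\nu}$ also has order $0$. For the other coefficients put $R_{\alpha\nu}=A_{\alpha\nu}(X)$. Then $R_{\alpha\nu}$ and $z_iR_{\alpha\nu}$ have order $0$. The monomial $z_j$ has orders $0$ and $1$, and $z_iz_j$ has order $\kappa$. Polynomials in the principal coefficients and their first derivatives, evaluated at $Y$, can be absorbed into any amplitude.

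Let $S$ be the adjugate matrix of $Q$ and let $S_j=\partial_{y_j}S$. Evaluate all these symbols at $(Y,D_\eta)$. Equation \eqref{Peta} reads
\[
Qu+\sum_jZ_ju=\sum_\alpha D_\eta^\alpha\Big(F_\alpha-\sum_\nu R_{\alpha\nu}U_\nu\Big),\qquad Z_j=\sum_{|\alpha|+|\nu|=m}D_\eta^\alpha\,z_j\,\partial_jA_{\alpha\nu}(Y)D_\eta^\nu.
\]
Fix $|\nu_0|\le m_2$ and apply $p^{-1}D_\eta^{\nu_0}(S+\sum_iS_iz_i)$ to both sides. The polynomials $S$ and $S_i$ have degree $d-m$. The commutator of $z_i$ with a monomial of degree $k$ in $D_\eta$ is a combination of multipliers in $\mathcal P_{k-1}$.

On the right-hand side, move $z_i$ past $D_\eta^\alpha$. The commutators and the terms with $|\alpha|<m_1$ have type 3. The principal remainders give type 1, and all other terms have type 4.

On the left-hand side, the term without $z$ is $U_{\nu_0}$, because $SQ=pI$. The terms $S_iz_iZ_j$ give types 1 and 3 after the same commutation. For the linear terms we use $S\,\partial_{y_j}Q+S_jQ=(\partial_{y_j}p)I$. It shows that
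\[
D_\eta^{\nu_0}(SZ_j+S_jz_jQ)-(\partial_{y_j}p)\,z_jD_\eta^{\nu_0}
\]
is a combination of multipliers in $\mathcal P_{d+m_2-1}$. Each of these factors as $q\,\zeta_\eta^\nu$ with $q\in\mathcal P_{d-1}$ and $|\nu|\le m_2$. So the linear terms give types 2 and 3.
\end{proof}

\subsection{Gevrey estimates of $U$}
Let $K\ge4$ and $h\ge0$ be parameters, and put
\[
\gamma_k=h+K(k+1),\qquad\sigma_k=h+K(k+1)^s,\qquad\mm_k=\sigma_1\cdots\sigma_k,\qquad\mm_0=1.
\]
Fix a bounded $\psi$ with Lipschitz constant at most $c_2h/2$. For $b=0,1$ define
\[
\nn V_b=\sup_{k\ge0}\ \frac{\sigma_k^b}{\mm_k}\ \max_{|\beta|=k}\|\partial^\beta V\|_{\gamma_k}.
\]
We have $\sigma_k\ge Kk^s$, and $1\le\sigma_k/\sigma_j\le((k+1)/(j+1))^s$ for $j\le k$. It follows that, for $0\le l\le k$,
\begin{equation}\label{weights}
\sigma_k\le(l+1)^s\sigma_{k-l},\qquad\sigma_k^l\,\mm_{k-l}\le e^{sl}\mm_k,\qquad\binom kl\,l!^s\,\mm_{k-l}\le K^{-l}\mm_k.
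\end{equation}

\begin{proposition}\label{prop_est}
There are constants $K_0,C_0$ with the following property. Assume that
\begin{equation}\label{small}
K\ge K_0,\qquad C_0\,e^{rKT}\epsilon^{1/2}\le\tfrac12,\qquad\text{where }\ \epsilon=K^{-r(s-1)}(h+K)^{-r(s_*-s)}.
\end{equation}
Then every solution of \eqref{Peta} with $\nn U_0<\infty$ satisfies
\begin{align}
\nn U_0&\le\nn F_1&&(\eta\ge0),\label{est1}\\
\nn U_0&\le Ce^{rKT}(1+1/\eta)^r\,\nn F_0&&(\eta>0).\label{est2}
\end{align}
\end{proposition}

\begin{proof}
Fix $\beta$ with $|\beta|=k$. Write $\gamma=\gamma_k$, $\sigma=\sigma_k$ and $L=\sigma/\gamma$. Then
\begin{equation}\label{L}
1\le L\le(k+1)^{s-1}\le(\gamma/K)^{s-1}.
\end{equation}
Since $U$ does not depend on $Y$, we have $\partial^\beta U=\eth^\beta U$. We apply $\eth^\beta$ to each term of Proposition \ref{prop_id}:
\begin{equation}\label{leib}
\eth^\beta\big(M(Y,D)(BV)\big)=\sum_{\beta_1\le\beta}\binom\beta{\beta_1}(\partial_Y^{\beta_1}M)(Y,D)\,\eth^{\beta-\beta_1}(BV).
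\end{equation}
Let $l=|\beta_1|$.

\emph{Step 1: the multiplier.} On $\Gamma_\gamma$, Lemma \ref{lem_reg} gives $|\zeta_\eta|\ge1$ and $\ell(Y,\zeta_\eta)\le CL(1+|\zeta'|/\sigma)$. It also gives $|q|\le C\gamma^{-1}g(\zeta_\eta)|\zeta_\eta|^{d-1}$ for $q\in\mathcal P_{d-1}$. By Lemma \ref{lem_inv},
\begin{equation}\label{step1}
|\partial_Y^{\beta_1}M|\le C^{l+1}\Lambda\;l!\,(L+k^{s-1})^l\,(1+|\zeta'|/\sigma)^{r+l}\quad\text{on }\Gamma_\gamma.
\end{equation}
Here $\Lambda=L^r$ for types 1 and 4, $\Lambda=L^{r/\kappa}$ for type 2, and $\Lambda=L^{r-1}/\gamma$ for type 3. If $\eta>0$, we may also take $\Lambda=(1+1/\eta)^r$ for type 4.

\emph{Step 2: the product.} We claim that, for $i=|\delta|\le r+l$ and $K_0$ large,
\begin{equation}\label{step2}
\sigma^{-i}\big[\partial_X^\delta\eth^{\beta-\beta_1}(BV)\big]_\gamma\le C^{l+1}e^{rKT}\gamma^{-\mu}\sigma^{-b}\,\mm_{k-l}\,\nn V_b.
\end{equation}
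Put $j=k-l$. In Leibniz' formula, suppose that $i'$ of the derivatives $\partial_X$ and $j'$ of the derivatives $\eth$ fall on $B$. Since $i'\le k+r$, we have $i'!^s\gamma^{\min(i',2)}\le(C\sigma)^{i'}$. By \eqref{amp}, this derivative of $B$ is at most
\[
C^{i'+j'+1}\,j'!^s\,\sigma^{i'}\gamma^{-\mu}(1+\gamma|z|)^4.
\]
The derivative on $V$ has order $k'=j-j'+i-i'$, and $k-l-j'\le k'\le k+r$. For $0\le t\le T$ we have $e^{-\gamma t}\le e^{rKT}e^{-\gamma_{k'}t}$. Hence its $\|\cdot\|_\gamma$ norm is at most
\[
e^{rKT}\sigma_{k'}^{-b}\mm_{k'}\nn V_b\le e^{rKT}C^{l+j'}\sigma^{-b}(C\sigma)^{i-i'}\mm_{j-j'}\nn V_b,
\]
by the first inequality in \eqref{weights}. Now use \eqref{average} and sum. The sum in $i'$ costs a factor $C^i\le C^{r+l}$. By the last inequality in \eqref{weights}, the sum in $j'$ is
\[
\sum_{j'}\binom j{j'}C^{j'}j'!^s\,\mm_{j-j'}\le\mm_j\sum_{j'}(C/K)^{j'}\le2\mm_j.
\]
This proves \eqref{step2}.

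\emph{Step 3: summation.} We have
\[
\binom kl\,l!\,(L+k^{s-1})^l\le(kL+k^s)^l\le(2\sigma/K)^l.
\]
Insert \eqref{step1} and \eqref{step2} into \eqref{leib}. Lemma \ref{lem_mult} and the second inequality in \eqref{weights} give
\[
\big[\eth^\beta\big(M(Y,D)(BV)\big)\big]_\gamma\le Ce^{rKT}\Lambda\gamma^{-\mu}\sigma^{-b}\,\mm_k\nn V_b\sum_{l\ge0}(C/K)^l.
\]
The series is at most $2$ for large $K_0$. Take $b=1$ for type 4 and $b=0$ otherwise. For the four types, the factor $\Lambda\gamma^{-\mu}\sigma^{-b}$ then equals
\[
L^r\gamma^{-\kappa},\qquad L^{r/\kappa}\gamma^{-1},\qquad L^{r-1}\gamma^{-1},\qquad L^{r-1}\gamma^{-1}.
\]
By \eqref{L} the first is at most $\epsilon$. Since $r-1\le r/\kappa$, the others are at most $\epsilon^{1/\kappa}$. As $\epsilon\le1$ and $\kappa\le2$, all four are at most $\epsilon^{1/2}$.

\emph{Step 4: absorption.} Let $|\nu|<m_2$. Then $U_\nu$ and its first derivatives in $X'$ are obtained from components of $U$ by the multipliers $1/\tau_\eta$, $\tau/\tau_\eta$ and $1$, up to factors $i$. On $\Gamma_\gamma$ these are bounded by $4/\gamma$, $1$ and $1$. Since $\sigma_0=\gamma_0$ and $\mm_{k-1}=\mm_k/\sigma_k$, Lemma \ref{lem_mult} and \eqref{average} give $\nn{U_\nu}_1\le C\nn U_0$. Altogether,
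\[
\nn U_0\le C_0e^{rKT}\epsilon^{1/2}\big(\nn U_0+\nn F_1\big),
\]
which proves \eqref{est1}. To obtain \eqref{est2}, use $b=0$ and $\Lambda=(1+1/\eta)^r$ in the terms of type 4 which contain $F$.
\end{proof}

\subsection{Existence and uniqueness result}

\begin{theorem}\label{thm_main}
Assume (H1)--(H3) and let $R>0$. If $s<s_*$, let $T>0$ be arbitrary. If $s=s_*$, let $T\le c/(1+R)$. Then for every $F\in\G_+^{s,R}$ the problem \eqref{CP} has a unique solution with $D^\nu u\in\G^s_+$ for $|\nu|\le m_2$. Moreover:
\begin{itemize}
\item[(i)] $\|D^\nu u\|_{s,R'}\le C'\|F\|_{s,R}$, where $R'$ and $C'$ depend only on $R$, $T$ and the constants in the hypotheses;
\item[(ii)] $\operatorname{supp}u\subset\operatorname{supp}F+\{|x|\le v_*t\}$, where $v_*=2/c_2$.
\end{itemize}
\end{theorem}

\begin{proof}
If $s<s_*$, take $K=\max(K_0,R)$ and then $h$ so large that \eqref{small} holds. If $s=s_*$, take $h=0$, so that $\epsilon=K^{-\kappa}$. Then \eqref{small} holds for $K=C(1+R)$ and $T\le1/K$. For $\psi=0$ we have
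\begin{equation}\label{compare}
\nn F_1\le(h+K)\|F\|_{s,R},\qquad\|V\|_{s,R'}\le e^{(h+K)T}\nn V_0,\qquad R'=2^s(h+K)e^{KT}.
\end{equation}

{\bf Existence.} Take $\psi=0$ and let $\mathcal X$ be the Banach space defined by $\nn\cdot_0$. Multipliers bounded on $\Gamma\cap\{g\ge1\}$ act on $\mathcal X$ with norm controlled by their supremum. By \eqref{weights}, the coefficients also act on $\mathcal X$ if $K_0$ is large. For $\eta>0$ consider
\[
\mathcal T_\eta=\sum_{\alpha,\nu}\big(D_\eta^\alpha\tau_\eta(D)^{-m_1}\big)A_{\alpha\nu}\big(D_\eta^\nu\tau_\eta(D)^{-m_2}\big).
\]
By Lemma \ref{lem_reg}, on $\Gamma\cap\{g\ge1\}$ the functions $\xi/\tau_\eta$, $1/\tau_\eta$ and $\partial_\eta\tau_\eta/\tau_\eta$ are $O(1/\eta)$. Hence $\mathcal T_\eta$ is bounded on $\mathcal X$, is norm continuous in $\eta$, and tends to the identity as $\eta\to\infty$.

If $\mathcal T_\eta w=G$ with $w\in\mathcal X$, then $u=\tau_\eta(D)^{-m_2}w$ solves $P_\eta u=\tau_\eta(D)^{m_1}G$. Moreover $U\in\mathcal X$, and $w$ is one of the $U_\nu$. So \eqref{est2} bounds $\mathcal T_\eta$ from below, locally uniformly in $\eta>0$. By the method of continuity, $\mathcal T_\eta$ is invertible for all $\eta>0$.

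Thus \eqref{Peta} has a solution with $U^\eta\in\mathcal X$, and \eqref{est1} gives $\nn{U^\eta}_0\le\nn F_1$. Along a sequence $\eta\to0$, the functions $U^\eta$ converge weakly in $L^2(\Omega)$ to some $U$ with the same bound. Since $|\zeta_\eta^\alpha-\zeta^\alpha|\le C\eta|\zeta|^{|\alpha|}$ for $\eta\le1$, we can pass to the limit in distributions. We get $U_\nu=D^\nu u$, where $u$ solves \eqref{CP}. Assertion (i) follows from \eqref{compare}.

{\bf Uniqueness.} Let $F=0$ and $U\in\G_+^{s,R_1}$. Take $h=0$ and $K\ge R_1$ large. Estimate \eqref{est1}, with $T$ replaced by $\min(T,1/K)$, shows that $u=0$ for $t<1/K$. The hypotheses are invariant under translations, so finitely many such steps reach $T$.

{\bf Propagation speed.} Suppose that the cone $\{t+|x-x^0|/v_*\le t^0\}$, with $t^0<T$, does not meet $\operatorname{supp}F$. Put $\Phi=t+\min\{|x-x^0|/v_*,\,T+1\}$. By compactness, $\Phi\ge t^1$ on $\operatorname{supp}F$ for some $t^1>t^0$. Condition \eqref{small} and the finiteness of $\nn U_0$ persist when $h$ increases. Estimate \eqref{est1} with $\psi=-h(\Phi-t)$ gives
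\[
\|e^{-h\Phi-Kt}u\|_{L^2(\Omega)}\le(h+K)e^{-ht^1}\|F\|_{s,R}.
\]
Letting $h\to\infty$ shows that $u=0$ where $\Phi<t^1$, and so near $(t^0,x^0)$.
\end{proof}

\section{Ultradistributional well-posedness}\label{sec_U}

Let $\G_-^{s,R}$ and $\G^s_-$ be the images of $\G_+^{s,R}$ and $\G_+^s$ under $t\mapsto T-t$. Their elements are defined for $t>0$ and vanish for $t>T$. Let $\UU^s_+$ be the space of linear forms on $\G^s_-$ which are bounded on each $\G_-^{s,R}$. It contains $L^2((0,T)\times\R^n)$. It is stable under $\partial^\beta$ and under multiplication by the coefficients. When $J=\{0\}$, its elements are ultradistributions in time with values in $L^2(\R^n)$, so no product of distributions in $x$ occurs.

Let $\mathcal D^s$ be the set of smooth functions all of whose derivatives lie in $\G^s_-$. Convolution with a mollifier supported in $\{t<0\}$ maps $G\in\G_-^{s,R}$ into $\mathcal D^s$, and the mollifications converge to $G$ in $\G_-^{s,2R}$. Derivatives of $u\in\UU^s_+$ in arbitrary directions, and the equation \eqref{CP}, are understood as linear forms on $\mathcal D^s$. We write $D^\nu u\in\UU^s_+$ if this form extends to an element of $\UU^s_+$. The extension is then unique.

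\begin{theorem}\label{thm_ultra}
Assume (H1)--(H3) with $s<s_*$, and let $T>0$. For every $F\in\UU^s_+$ the problem \eqref{CP} has a unique solution with $D^\nu u\in\UU^s_+$ for $|\nu|\le m_2$. In particular, solutions in $H^{m_2}(\Omega)$ are unique.

Suppose further that operators $P^\eps$ satisfy (H1)--(H3) with the same constants, and that their coefficients converge uniformly to those of $P$. Let $F^\eps\to F$ in the dual norm of each $\G_-^{s,R}$. Then the corresponding solutions satisfy $D^\nu u^\eps\to D^\nu u$ weakly in $\UU^s_+$ for $|\nu|\le m_2$.
\end{theorem}

\begin{proof}
After time reversal, the transpose ${}^tP=\sum(-D)^\nu A_{\alpha\nu}^{\mathsf T}(-D)^\alpha$ satisfies the same hypotheses, with $m_1$ and $m_2$ exchanged. By Theorem \ref{thm_main}, for $G=(G_\nu)\in\G^s_-$ there is a unique $v$ such that
\[
{}^tPv=\sum_\nu(-D)^\nu G_\nu,\qquad D^\alpha v\in\G^s_-\quad(|\alpha|\le m_1).
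\]

{\bf Existence.} By Theorem \ref{thm_main}(i), the formula
\begin{equation}\label{dual}
\sum_\nu\lara{U_\nu,G_\nu}=\sum_\alpha\lara{F_\alpha,(-D)^\alpha v}
\end{equation}
defines elements $U_\nu\in\UU^s_+$. Put $u=U_0$. Since $v$ depends only on $\sum(-D)^\nu G_\nu$, we have $U_\nu=D^\nu u$. Taking $v\in\mathcal D^s$ and $G_\nu=\sum_\alpha A^{\mathsf T}_{\alpha\nu}(-D)^\alpha v$ gives \eqref{CP}.

{\bf Uniqueness.} Let $Pu=0$ and $G\in\G^s_-$. Solve ${}^tPv=G$ and put $H_\nu=\sum_\alpha A^{\mathsf T}_{\alpha\nu}(-D)^\alpha v$. Mollifying $v$ shows that $\sum\lara{D^\nu u,H_\nu}=0$. Mollifying the $H_\nu$ shows that the same sum equals $\lara{u,G}$. So $u=0$.

{\bf Stability.} By interpolation, each $\partial^\beta(A^\eps_{\alpha\nu}-A_{\alpha\nu})$ tends to $0$ uniformly. With (H3) this gives
\[
\sup_\beta\,(2C_1)^{-|\beta|}|\beta|!^{-s}\|\partial^\beta(A^\eps_{\alpha\nu}-A_{\alpha\nu})\|_{L^\infty}\to0.
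\]
Fix $G$ and let $v^\eps$ solve the transposed problem for $P^\eps$. Then ${}^tP^\eps(v^\eps-v)=({}^tP-{}^tP^\eps)v$. By Theorem \ref{thm_main}(i), $D^\alpha v^\eps\to D^\alpha v$ in a fixed space $\G_-^{s,R'}$. We pass to the limit in \eqref{dual}.
\end{proof}

\begin{remark}\label{rem_data}
Let $m_1=0$ and $f\in L^2$, and prescribe $\partial_t^ju(0)\in H^{m-j-1/2}(\R^n)$ for $j<m$. Choose $w\in H^m(\R^{1+n})$ with these traces. The Cauchy problem for $Pu=f$ is then solved by $u=\mathbf 1_{t>0}w+\tilde u$, where $P\tilde u=\mathbf 1_{t>0}(f-Pw)$ in the sense of Theorem \ref{thm_ultra}. By uniqueness, $u$ does not depend on $w$. If $0\notin J$, the same reduction brings data which are Gevrey in $X'$ under Theorem \ref{thm_main}.
\end{remark}

\section{Consistency and examples}\label{sec_appl}

\subsection{Consistency with very weak solutions}
Extend $u$ by zero to $t<0$. Then \eqref{wave} becomes
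\begin{equation}\label{wave2}
\partial_t^2u-\sum_ia_i(x)\partial_{x_i}^2u=\mathbf 1_{t>0}f+\partial_t(\mathbf 1_{t>0}g_1)+\partial_t^2(\mathbf 1_{t>0}g_0).
\end{equation}
As in \cite{G}, let $u_\eps$ be the smooth solution with mollified data and coefficients $a_i*\varphi_{\omega(\eps)}$. Here $\varphi\in C_c^\infty(\R^n)$ is non-negative with integral $1$, $\varphi_\omega=\omega^{-n}\varphi(\cdot/\omega)$, and $\omega(\eps)\to0$.

\begin{corollary}
Let $1\le q\le n$, $0<\kappa\le2$ and $1<s<1+\kappa/2$. Assume that $a_1,\dots,a_q\ge c>0$ and $a_{q+1},\dots,a_n\ge0$, and that (H3) holds with $J=\{0,q+1,\dots,n\}$. This is the case if all the $a_i$ are $C^\kappa$ functions of $x_1,\dots,x_q$. Let $g_0,g_1\in L^2$ and $f\in C^\infty([0,T],L^2)$ have compact support. Then, for every choice of mollifiers and scale, $\mathbf 1_{t>0}u_\eps$ converges weakly in $\UU^s_+$ to the unique solution of \eqref{wave2} given by Theorem \ref{thm_ultra}.
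\end{corollary}

\begin{proof}
The hypotheses hold with $m_1=0$ and $r=2$. They are preserved by convolution with $\varphi_\omega$, and the mollified coefficients converge uniformly. Since $0\in J$, the derivatives of $\mathbf 1_{t>0}u_\eps$ of order at most two lie in $\UU^s_+$. For the same reason, the right-hand sides in \eqref{wave2} converge in the dual norms. So Theorem \ref{thm_ultra} applies.
\end{proof}

In both examples below, $J=\{0\}$ and $k$ runs over all large integers. We put $\omega_k=e^{k^2}$ and $\rho_k=2^{-k}/100$. We fix $\chi\in C_c^\infty(-10,10)$ with $0\le\chi\le1$ and $\chi=1$ on $[-9,9]$.

We use first order perturbation theory \cite[Chapters II and VII]{K}. If $\lambda$ is an isolated semisimple eigenvalue of finite multiplicity of $A_0$, then the nearby eigenvalues of an analytic family $A_0+bA_1+\cdots$ are $\lambda+b\lambda'+o(b)$. Here $\lambda'$ runs over the eigenvalues of $A_1$ compressed to the eigenspace by the spectral projection.

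\subsection{Example 1: the index is optimal}

\begin{theorem}\label{thm_index}
Let $r\ge2$, $0<\kappa\le r/(r-1)$ and $n=1$. There is a scalar operator $P$ of order $r$, with $m_1=0$, which satisfies (H1) and (H2) and has the following properties. Its coefficients are independent of $t$, of class $C^\kappa$, and smooth for $x\ne0$. For some $f\in\bigcap_{s>s_*}\G^s_+$, no distribution near the origin vanishes for $t<0$ and solves $Pu=f$ for $x\neq0$.
\end{theorem}

\begin{proof}
\emph{A growing profile.} Let $H_0(\mu)=\prod_{j=1}^r(\mu-\mu_j)$, where $\mu_1=0$, $\mu_2=1$, and the other $\mu_j$ are distinct points of $(1,2)$. For small $b>0$ consider
\begin{equation}\label{hill}
H_0(D_y)w+2b\cos y\;w=0.
\end{equation}
The functions $w_j=H_0'(\mu_j)^{-1}\prod_{i\ne j}(D_y-\mu_i)w$ satisfy $\sum w_j=w$ and
\[
(D_y-\mu_j)w_j=-2b\cos y\;w/H_0'(\mu_j).
\]
The monodromy matrix of this system is $\operatorname{diag}(e^{2\pi i\mu_j})(I+bG+O(b^2))$, where
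\[
G_{11}=G_{22}=0,\qquad G_{12}=-2\pi i/H_0'(0),\qquad G_{21}=-2\pi i/H_0'(1).
\]
Since $H_0'(0)H_0'(1)<0$, we have $G_{12}G_{21}>0$. The double eigenvalue $1$ splits into $1\pm b\sqrt{G_{12}G_{21}}+o(b)$. So \eqref{hill} has a Floquet solution $w\neq0$ with $|w(y+2\pi)|=e^{2\pi\vartheta}|w(y)|$ and $\vartheta>0$. All derivatives of $e^{-\vartheta y}w$ are bounded. Fix $b$ so small that, in addition, $H_0+e$ has simple real roots for all real $|e|\le2b$.

\emph{The operator.} Put
\[
\epsilon_k=\omega_k^{-\kappa/r}e^{-k^{3/2}},\qquad\tau_k=\omega_k/\epsilon_k=\omega_k^{s_*+o(1)}.
\]
Near $x=2^{-k}$ use the variables $\tilde t=t/\rho_k$, $\tilde x=(x-2^{-k})/\rho_k$ and $y=\omega_k(x-2^{-k})$. On the disjoint intervals $|\tilde x|<10$ set
\[
H(x,\mu)=\prod_j\big(\mu-\epsilon_k\chi(\tilde x)\mu_j\big)+2b\,\epsilon_k^r\chi(\tilde x)^r\cos y.
\]
Elsewhere set $H=\mu^r$. The $k$-th piece of $H-\mu^r$ has coefficients of $C^\kappa$ norm $O(\rho_k^{-2}(\epsilon_k+\epsilon_k^r\omega_k^\kappa))$, which is summable. On the $k$-th interval the roots of $H$ are real and $O(\epsilon_k)$. Let $P$ have the symbol
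\[
\tau^rH(x,1+\xi/\tau)/H(x,1).
\]
Then (H1) and (H2) hold. On $|\tilde x|<9$ the operator is analytic and strictly hyperbolic, with all speeds $1+O(\epsilon_k)$. By \eqref{hill}, it annihilates $E_k=e^{i\tau_k(t-x)}w(y)$ there.

\emph{The right-hand side.} Let $\theta$ be Gevrey of order $s_*$, with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$. Let $\chi_1\in C_c^\infty(-5,0)$ equal $1$ on $[-4,-1]$. Put
\[
f=\sum_kf_k,\qquad f_k=e^{-\vartheta\omega_k\rho_k/2}\,\chi_1(\tilde x)\,P\big(\theta(\tilde t)E_k\big).
\]
On the support of $f_k$ we have $y\le0$, so $w$ and its derivatives are bounded there. For $s>s_*$ it follows that
\[
\sup_j\frac{\|\partial_t^jf_k\|_{L^\infty}}{(j+r)!^s}\le\exp\Big(-\tfrac12\vartheta\omega_k\rho_k+C\tau_k^{1/s}+C\rho_k^{-1/(s-s_*)}\Big).
\]
This is summable, because $\rho_k=\omega_k^{-o(1)}$. Hence $f\in\G^s_+$.

Suppose that $u$ is a solution. Consider the box $|\tilde t-4|<1/8$, $|\tilde x-1|<1/8$. For large $k$, the part of its domain of dependence with $t\ge0$ lies in $|\tilde x|<9$, and meets $0\le\tilde t\le1$ only where $\chi_1=1$. By Holmgren's theorem, $u=e^{-\vartheta\omega_k\rho_k/2}E_k$ on the box. Test $u$ with $e^{-\vartheta y}\overline{E_k}$ times a non-negative cut-off in $(\tilde t,\tilde x)$ supported in the box. The result is at least $c\rho_k^2e^{3\vartheta\omega_k\rho_k/8}$. Each $C^j$ norm of the test function is bounded by a power of $\omega_k$. This is impossible for a distribution.
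\end{proof}

\subsection{Example 2: vanishing speeds and continuous coefficients}

\begin{theorem}\label{thm_wave}
Let $n=2$ and $f=0$. Consider either of the conditions
\begin{itemize}
\item[(a)] $a_1,a_2\ge0$ have compact support and belong to $C^\kappa$ for every $\kappa<2$;
\item[(b)] $a_1,a_2$ are uniformly continuous and $1/2\le a_i\le2$.
\end{itemize}
In each case there are such coefficients, smooth for $x\ne0$, and data $g_0,g_1\in C_c^\infty(\R^2)$ with the following property. No distribution near the origin vanishes for $t<0$ and satisfies \eqref{wave2} for $x\neq0$. Nor does any element of $\UU^s_+$, for any $s>1$ and $T>0$.
\end{theorem}

\begin{proof}
On the torus, consider
\[
L_b=\Delta+b\cos y_1\cos y_2\,(\partial_{y_1}^2-\partial_{y_2}^2),
\]
acting on functions which are even in each variable. For $b=0$ the eigenvalue $-1$ has the eigenfunctions $\cos y_1$ and $\cos y_2$. The compressed perturbation maps them to $-\frac12\cos y_2$ and $\frac12\cos y_1$. Hence $L_b$ has eigenvalues $-1\pm ib/2+o(b)$. Taking $b=1/k$, we obtain $L_{1/k}w_k=\mu_k^2w_k$ with $|\mu_k|\to1$ and $\Re\mu_k\ge1/(5k)$. We normalise $w_k$ in $L^2$. By ellipticity, the $w_k$ are then bounded in $C^\infty$.

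Let $x^k=(2^{-k},0)$ and $\chi_k=\chi(|x-x^k|/\rho_k)$. Put
\[
a_{1},a_2=a_0\pm\sum_k\frac{\epsilon_k^2}{k}\,\chi_k\cos(\omega_kx_1)\cos(\omega_kx_2).
\]
In case (b), take $\epsilon_k=1$ and $a_0=1$. In case (a), take $\epsilon_k=e^{k^{3/2}}/\omega_k$ and $a_0=\sum\epsilon_k^2\chi_k$. Then the $k$-th piece has $C^\kappa$ norm $O(\epsilon_k^2\omega_k^\kappa)$, which is summable for $\kappa<2$.

Let $\varsigma_k=\epsilon_k\omega_k\mu_k$. The function $E_k=e^{-k^3}e^{\varsigma_kt}w_k(\omega_kx)$ solves the equation where $\chi_k=1$. The data $g_j=\sum_k\chi_k\,\partial_t^jE_k(0,\cdot)$ belong to $C_c^\infty$. The speeds are at most $\sqrt2$. By Holmgren's theorem, any solution therefore equals $E_k$ for $0<t<3\rho_k$ and $|x-x^k|<\rho_k$, once $k$ is large. For $u\in\UU^s_+$ we apply this after convolution in $t$ with a Gevrey mollifier supported in $t>0$, which commutes with the equation.

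Given $s>1$, let $\theta\ge0$ be a non-zero Gevrey function of order less than $s$, supported in $(1,2)$. Test $u$ with
\[
\theta(t/\rho_k)\,e^{-it\Im\varsigma_k}\,\chi(10|x-x^k|/\rho_k)\,\overline{w_k(\omega_kx)}.
\]
Since $|\varsigma_k|\ge ce^{k^{3/2}}$, the result is at least
\[
c\rho_k^3\exp(-k^3+\rho_k\Re\varsigma_k)=\exp\big(|\varsigma_k|^{1-o(1)}\big).
\]
The norm of the test function in $\G_-^{s,1}$ is at most $\exp(C|\varsigma_k|^{1/s}+\rho_k^{-C})$. Each of its $C^j$ norms is at most $e^{C_jk^2}$. Both bounds are of smaller order, which is a contradiction.
\end{proof}

\begin{remark}
Case (a) shows that (H2) cannot be omitted. It also shows that the two bounded derivatives used in \cite{G} for Glaeser's inequality cannot be replaced by any smaller H\"older exponent. Case (b) shows that the theory does not extend to all continuous coefficients, and hence not to all bounded ones. In both cases the mollified coefficients converge smoothly away from $x=0$, so any limit of very weak solutions would solve \eqref{wave2} there. Consequently no sequence $\mathbf 1_{t>0}u_{\eps_j}$ with $\eps_j\to0$ converges in distributions or in $\UU^s_+$, whatever the mollifier and the scale.
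\end{remark}

\end{document}
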